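\documentclass[12pt,a4paper,leqno]{article}
\usepackage[T1]{fontenc}
\usepackage{mathtools,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{rem}[thm]{Remark}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\CH}{\mathbb{H}^+}
\newcommand{\bA}{\mathbb{A}}
\newcommand{\bB}{\mathbb{B}}
\newcommand{\bM}{\mathbb{M}}
\newcommand{\bI}{\mathbb{I}}
\newcommand{\EH}{\mathcal{H}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\RE}{Re}
\DeclareMathOperator{\diag}{diag}

\title{Stability of small-amplitude intermediate shock profiles in magnetohydrodynamics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that the one-dimensional equations of viscous, resistive and heat-conducting magnetohydrodynamics, with a general equation of state, have nonlinearly stable intermediate shock waves. The waves are overcompressive, of type $1\to3$ or $2\to4$, and reverse the transverse magnetic field. For every admissible ratio of the transverse fields at the two ends, the coplanar profile and its non-coplanar neighbours satisfy the Evans function condition if the amplitude is small. Near the switch-on and switch-off limits the same holds on any compact part of the family of profiles. The proof carries the analysis of Evans bundles in \cite{B24,FS02} over to a double characteristic speed, where Burgers' equation is replaced by the cubic model of \cite{FL93}.
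\end{abstract}

\section{Introduction}
In the Lagrangian mass coordinate $x\in\RR$, plane waves in a dissipative magnetofluid obey
\begin{align}\label{MHD}
\begin{aligned}
v_t-u_x&=0,\\
u_t+(p+\tfrac12|b|^2)_x&=(\nu u_x/v)_x,\\
w_t-hb_x&=(\mu w_x/v)_x,\\
(vb)_t-hw_x&=(\eta b_x/v)_x,\\
E_t+((p+\tfrac12|b|^2)u-h\,w\cdot b)_x&=((\nu uu_x+\mu w\cdot w_x+\eta b\cdot b_x+\kappa\theta_x)/v)_x .
\end{aligned}
\end{align}
Here $v$ is the specific volume, $\theta$ the temperature, $u\in\RR$ and $w\in\RR^2$ are the longitudinal and transverse velocity, $b\in\RR^2$ is the transverse magnetic field, the constant $h>0$ is the longitudinal field, and $E=e+\frac12(u^2+|w|^2+v|b|^2)$. We work near a state with $v=v_*>0$, $\theta=\theta_*>0$, $u=0$, $w=b=0$, and assume:
\begin{itemize}
\item[A1] $p,e$ are smooth functions of $(v,\theta)$ with $e_v=\theta p_\theta-p$, $p_v<0$, $e_\theta>0$;
\item[A2] $\nu,\mu,\eta,\kappa$ are smooth positive functions of $(v,\theta)$;
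\item[A3] the Alfv\'en speed $s_*:=h/\sqrt{v_*}$ differs from the sound speed $c_*$ of this state, where $c^2=-p_v+\theta p_\theta^2/e_\theta$.
\end{itemize}
A1 expresses the existence of a concave entropy. No convexity of the pressure is required, and A2 allows any ratios of the dissipation coefficients. By A3 the characteristic speed $s_*$ has multiplicity exactly two.

With $U=(v,u,w,vb,E)\in\RR^7$ and $Y(U)=(u,w,b,\theta)\in\RR^6$, system \eqref{MHD} reads
\[
U_t+f(U)_x=(B(U)Y(U)_x)_x ,
\]
where $B\in\RR^{7\times6}$ has rank $6$ and vanishing first row. Denote the reference state by $U_*$, and let $\Pi=DY$ and $G=\partial U/\partial(v,Y)$. We collect some classical facts.

\begin{lem}\label{structure}
Let $S$ be the Hessian, with respect to $U$, of the negative entropy.
\begin{itemize}
\item[(i)] $S\,Df$ is symmetric, $G^tSG=\Sigma$ and $SB=\Pi^t\Lambda$, where
\[
\Sigma=\theta^{-1}\diag(-p_v,1,I_2,vI_2,e_\theta/\theta),\quad \Lambda=(v\theta)^{-1}\diag(\nu,\mu I_2,\eta I_2,\kappa/\theta).
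\]
\item[(ii)] No eigenvector of $Df$ lies in $\ker\Pi$.
\item[(iii)] The eigenvalues of $Df$ are $0$, the Alfv\'en speeds $\pm h/\sqrt v$, and the magnetosonic speeds, i.e.\ the roots of $(a^2-c^2)(va^2-h^2)=a^2|b|^2$. For $b\neq0$ the variation of $b$ is orthogonal to $b$ in an Alfv\'en eigenvector and parallel to $b$ in a magnetosonic one.
\end{itemize}
\end{lem}
\begin{proof}
For (i), differentiate the entropy variables $\theta^{-1}(-p-\frac12|b|^2,u,w,b,-1)$. A nonzero vector in $\ker\Pi$ has vanishing $u$-component, whereas its image under $Df$ has $u$-component $p_v\,\delta v\ne0$. This gives (ii). Part (iii) is read off from the inviscid equations written for $v,u,w,b$ and the entropy.
\end{proof}

The shocks in question are modelled on those of the \emph{cubic model} $\psi_t+(|\psi|^2\psi)_x=\psi_{xx}$, $\psi\in\RR^2$. Its waves of speed $1$ solve
\begin{align}\label{cubicprofile}
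\phi'=(|\phi|^2-1)\phi-\beta e_1 ,
\end{align}
and the Jacobian of the right-hand side is $\hat A(\phi)=(|\phi|^2-1)I_2+2\phi\phi^t$. For $0<\beta<\beta_*:=2/(3\sqrt3)$ the equation $r^3-r=\beta$ has three roots $r_s<r_+<0<1<r_-$, and $r_+/r_-$ runs through $(-\frac12,0)$ as $\beta$ varies. The rest point $r_-e_1$ is a source and $r_+e_1$ is a sink. Let $\mathcal P$ be the open set of all pairs $(\beta,\phi^0)$ such that the solution $\phi$ with $\phi(0)=\phi^0$ connects this source to this sink. For each $\beta$ it contains the \emph{coplanar} data $\phi^0\in(r_+,r_-)\times\{0\}$.

Set
\[
K=\frac{s_*}{4v_*(s_*^2-c_*^2)},\qquad d=\frac{\eta_*+\mu_*v_*}{2v_*^2},\qquad \varrho=\frac{K\eps^2}{d},\qquad X=\varrho x .
\]
We look for travelling waves $\bar U(x-st)$ of \eqref{MHD} that solve
\begin{align}\label{profile}
\begin{aligned}
B(U)Y(U)'&=f(U)-f(U_*)-s(U-U_*)-(0,0,0,j,0),\\
s&=s_*+K\eps^2,\qquad j=2v_*K\eps^3\beta e_1 .
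\end{aligned}
\end{align}
The form of the integration constants in the first line is no restriction. It is reached by Galilean transformations and, as $s\ne c_*$, by an adjustment of $(v_*,\theta_*)$.

The existence of small intermediate profiles is known \cite{F98}. We derive it by centre manifold reduction as in \cite{MP85}, since we need uniform estimates.

\begin{lem}\label{lemprofile}
Let $\mathcal K\subset\mathcal P$ be compact. There are $C,\vartheta>0$ such that for small $\eps>0$ and $(\beta,\phi^0)\in\mathcal K$ equation \eqref{profile} has a solution $\bar U$, with limits $U^\pm$ at $x=\pm\infty$, whose field is $b(x)=\eps\phi_\eps(X)$ with $\phi_\eps(0)=\phi^0$. As $\eps\to0$, $\phi_\eps\to\phi$ uniformly on $\RR\times\mathcal K$, and
\begin{gather}
|\bar U-U_*|\le C\eps,\qquad |\bar U'|\le C\eps|\varrho|e^{-\vartheta|X|},\label{decay}\\
v-v_*=\frac{|b|^2}{2(c_*^2-s_*^2)}+\OO(\eps^4).\label{vb}
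\end{gather}
The profiles near $\bar U$ with the same end states form a two-dimensional manifold.
\end{lem}
\begin{proof}
Equation \eqref{profile} is equivalent to $v=v_*-u/s$ together with
\begin{align*}
\nu u'/v&=-su+p-p_*+\tfrac12|b|^2,\\
\mu w'/v&=-sw-hb,\qquad\qquad \eta b'/v=-svb-hw-j,\\
\kappa\theta'/v&=-s(e-e_*)+p_*u+\tfrac s2(u^2+|w|^2+v|b|^2)+h\,w\cdot b+j\cdot b .
\end{align*}
At $U_*$, for $s=s_*$ and $j=0$, the linearization splits into a $(u,\theta)$-block and a $(w,b)$-block. Up to positive diagonal factors on the left these are
\[
\begin{pmatrix}-s-p_v/s&p_\theta\\ p_\theta&-se_\theta/\theta\end{pmatrix}
\quad\text{and}\quad -\begin{pmatrix}sI_2&hI_2\\ hI_2&svI_2\end{pmatrix}.
\]
The first has determinant $(s_*^2-c_*^2)e_\theta/\theta\neq0$. The second has the kernel $\{w=-hb/s_*\}$. So $0$ is a semisimple double eigenvalue, and the other four eigenvalues are real and nonzero. With $(s,j)$ as parameters there is a centre manifold, a graph over $b$ of any prescribed finite smoothness, which we choose invariant under orthogonal maps acting simultaneously on $w,b,j$.

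Let $b=\OO(\eps)$, and recall that $s-s_*=\OO(\eps^2)$ and $j=\OO(\eps^3)$. On the centre manifold $w$ and $b'$ are odd in $(b,j)$, while $u$ and $\theta-\theta_*$ are even and vanish for $b=j=0$. Hence $b',w'=\OO(\eps^3)$, $u,\theta-\theta_*=\OO(\eps^2)$ and $u',\theta'=\OO(\eps^4)$. The $w$-equation gives
\[
w=-\frac hs\,b+\frac{\mu h}{s^2v}\,b'+\OO(\eps^5).
\]
The $\theta$-equation now reduces to $e-e_*+p_*(v-v_*)=\OO(\eps^4)$, so that $p-p_*=-c_*^2(v-v_*)+\OO(\eps^4)$. Inserting this into the $u$-equation yields \eqref{vb}. Finally the $b$-equation becomes
\[
d\,b'=\big(K|b|^2-(s-s_*)\big)b-\frac{j}{2v_*}+\OO(\eps^5).
\]
For $\phi_\eps=b/\eps$ as a function of $X$, this is \eqref{cubicprofile} up to an error that is $\OO(\eps^2)$ in $C^1$ on bounded sets. Hyperbolic sources and sinks, and the orbits joining them, persist under such perturbations with locally uniform exponential rates. The last assertion holds because all solutions that stay near $U_*$ lie on the centre manifold.
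\end{proof}

Let $A=A(U,s)=Df(U)-s$. Near $U_*$ choose smooth bases $R_+,R_-,R_0$ of the invariant subspaces of $A$ whose eigenvalues at $(U_*,s_*)$ are positive, negative and zero, respectively. We normalize $R_0\in\RR^{7\times2}$ so that the $b$-components of $\Pi R_0$ form $I_2$, and define $A_0$ by $AR_0=R_0A_0$.

\begin{lem}\label{lemA0}
Along $\bar U$ one has $A_0=K\eps^2\hat A(\phi_\eps)+\OO(\eps^4)$ and $|dA_0/dX|\le C\eps^2e^{-\vartheta|X|}$.
\end{lem}
\begin{proof}
By Lemma \ref{structure}(iii), $A_0$ has the eigenvectors $b^\perp$ and $b$. By the same lemma and \eqref{vb}, the corresponding speeds are $s_*+K|b|^2+\OO(\eps^4)$ and $s_*+3K|b|^2+\OO(\eps^4)$. On the centre manifold $A_0$ is even in $(b,j)$, so $\partial_bA_0=\OO(\eps)$, and the second claim follows from \eqref{decay}.
\end{proof}

For either sign of $K$ we thus have $A_0>0$ at $x=-\infty$ and $A_0<0$ at $x=+\infty$. Two characteristic families run into the shock, which is therefore \emph{overcompressive}. The transverse fields of $U^\pm$ are antiparallel. In the customary numbering the shock is of type $1\to3$ if $s_*>c_*$ and of type $2\to4$ if $s_*<c_*$. As $\beta\to0$ it approaches a switch-on or a switch-off shock, respectively.

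Pass to the frame moving with speed $s$, linearize at $\bar U$, and write a Laplace mode as $e^{\lambda t}W'(x)$. With $y=\Pi W'$ and $\mathcal C\,W'=(DB(\bar U)W')Y(\bar U)'$, one integration gives $\lambda W+(A-\mathcal C)W'=By'$. For $\xi=(W,y)\in\CC^{13}$ this is the system
\begin{align}\label{EV}
\big(\bM+\diag(\mathcal C,0)\big)\xi'=\bI_\lambda\xi,\qquad
\bM=\begin{pmatrix}-A&B\\ \Pi&0\end{pmatrix},\quad \bI_\lambda=\diag(\lambda I_7,I_6),
\end{align}
to which the rest of the paper is devoted. Note that $|\mathcal C|\le C|\bar U'|$.

Whether intermediate shocks can be stable is an old question of magnetohydrodynamics. They violate the evolutionarity condition of the ideal theory, yet they appear and persist in computations with dissipation. For the two sides of the debate see Wu \cite{W90} and Hada \cite{H94}, and Falle and Komissarov \cite{FK01}. Profiles for them were constructed by Freist\"uhler and Szmolyan \cite{FS95}. The Evans function condition implies nonlinear stability also for overcompressive profiles \cite{ZH98,MZ03,RZ09}. What has been missing is a verification of this condition.

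The closest earlier work is that of Freist\"uhler and Liu \cite{FL93}, who proved nonlinear stability of certain overcompressive profiles of the cubic model. That model is tied to \eqref{MHD} by formal asymptotics \cite{CK74,BH90}. For the isentropic equations, Barker, Humpherys and Zumbrun \cite{BHZ10} combined asymptotic estimates with numerics to study parallel shocks, which have $b\equiv0$ and may be overcompressive. Barker, Lafitte and Zumbrun \cite{BLZ10} treated intermediate shocks without magnetic diffusion; their stability conclusions rest on Evans function computations. Recent energy estimates such as \cite{SR26} concern Lax shocks, and the general theorems on small shocks \cite{G86,HZ02,FS02,PZ04,FSW14,B24} require a simple characteristic speed. We know of no previous proof that a field-reversing shock of \eqref{MHD} is stable.

Our method is that of B\"arlin \cite{B24}, which goes back to \cite{FS02}; see also \cite{PZ04}. One divides the spectral half plane into three regimes and block-diagonalizes the eigenvalue problem by a slowly varying transformation. All blocks but one have a sign, and that one converges to a model problem. In the present situation the profile has width $\eps^{-2}$, the critical spectral scale is $\eps^4$, and the model problem is a system to which Sturm--Liouville theory does not apply. There are two new ingredients. One is a block-diagonalization that stays smooth at $\lambda=0$ in the presence of multiple speeds and degenerate viscosity (Lemma \ref{block}). The other is an invariant cone for non-coplanar profiles of the cubic model (Section \ref{Sec3}).

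\section{Consistent splitting and main theorem}
Let $\CH=\{\lambda\in\CC:\RE\lambda\ge0\}$. For frozen $(U,s)$ near $(U_*,s_*)$ the matrix $\bM$ is invertible. Indeed, $\bM\xi=0$ gives $\Pi W=0$, then $sW_1=0$ from the first row, hence $W=0$ and $y=0$. Set
\[
\bA=\bA(U,s,\lambda)=\bM^{-1}\bI_\lambda,\qquad \mathcal F(\xi)=W^*SAW-2\RE\,(W^*SBy).
\]

\begin{lem}\label{splitting}
If $\lambda\in\CH$, the Hermitian form $\mathcal F$ is non-increasing along solutions of the constant-coefficient system $\xi'=\bA\xi$. If moreover $\lambda\neq0$, then $\bA$ has no eigenvalue on the imaginary axis.
\end{lem}
\begin{proof}
By Lemma \ref{structure}(i), $\mathcal F(\xi)'=-2(\RE\lambda)\,W^*SW-2y^*\Lambda y$. Along a solution $e^{i\omega x}\xi$ with $\omega\in\RR$ the form is constant, so $y=0$. If $\omega=0$ then $\lambda W=0$. Otherwise $\Pi W=0$ and $\lambda W+i\omega AW=0$, so $W=0$ by Lemma \ref{structure}(ii).
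\end{proof}

By continuity the stable subspaces of $\bA(U^\pm,s,\lambda)$ have the same dimension on $\CH\setminus\{0\}$. The values at $x=0$ of the solutions of \eqref{EV} that decay at $\pm\infty$ form the \emph{Evans bundles} $\EH^\pm(\lambda)$, which are analytic and of complementary dimensions.

Near $\lambda=0$, each of the seven simple eigenvalues $a\ne0$ of $A(U^\pm,s)$, with eigenvector $r$, gives an eigenvalue $-\lambda/a+\OO(\lambda^2)$ of $\bA$ with eigenvector $(r,0)+\OO(\lambda)$. The remaining eigenvalues stay away from the imaginary axis. By the gap lemma \cite{GZ98}, $\EH^\pm$ extend analytically to $\lambda=0$. The solutions belonging to $\EH^\pm(0)$ are those for which
\begin{align}\label{BC}
\xi(x)\to(W^\pm,0)\ \text{ exponentially as }x\to\pm\infty,\qquad W^\pm\in\operatorname{ran}R_\pm(U^\pm).
\end{align}
Here we have used that the outgoing modes at $\pm\infty$ are exactly those spanned by $R_\pm$. Altogether there are five of them.

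Let $\tilde{\mathcal E}$ be the Wronskian of analytic bases $\xi_1,\dots,\xi_{13}$ of $\EH^-$ and $\EH^+$. The Evans function $\mathcal E$ of \cite{MZ03,RZ09} refers to the unintegrated problem, for which $(\lambda W,y)=\bI_\lambda\xi$ is a set of phase variables. Near $\lambda=0$, let $\xi_1,\dots,\xi_5$ continue the constant solutions given by the outgoing modes, and let the others continue decaying solutions. Then $\lambda^{-1}\bI_\lambda\xi_i$ for $i\le5$ and $\bI_\lambda\xi_i$ for $i>5$ are analytic bases of the unintegrated bundles. Up to a nonvanishing factor, $\mathcal E=\lambda^{7-5}\tilde{\mathcal E}=\lambda^2\tilde{\mathcal E}$.

\begin{defi}
The profile $\bar U$ is \emph{spectrally stable} if the only zero of $\mathcal E$ in $\CH$ is a double zero at the origin. Equivalently, $\EH^-(\lambda)\cap\EH^+(\lambda)=\{0\}$ for all $\lambda\in\CH$.

A connecting orbit $\phi$ of \eqref{cubicprofile} is \emph{stable} if there is no $\zeta\in\CH$ for which
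\begin{align}\label{modelEV}
\zeta z+\hat A(\phi)z'=z''\qquad(z\in\CC^2)
\end{align}
has a nontrivial solution with $z,z'$ decaying exponentially at both ends.
\end{defi}

Our main result is the following.

\begin{thm}\label{main}
There is an absolute constant $\beta_0>0$ with the following property. Assume A1--A3, and let $\mathcal K\subset\mathcal P$ be a compact set each of whose points satisfies
\[
\phi^0_2=0\qquad\text{or}\qquad\beta\le\beta_0 .
\]
Then there are $\eps_0>0$ and a neighbourhood $\mathcal N$ of $\mathcal K$ such that $\bar U$ is spectrally stable for all $0<\eps\le\eps_0$ and $(\beta,\phi^0)\in\mathcal N$.
\end{thm}

\begin{cor}\label{nonlinear}
Let $\bar U$ be one of these profiles. If $N_0:=\|(1+x^2)^{3/4}(U_0-\bar U)\|_{H^5}$ is small enough, depending on $\bar U$, then the solution $U$ of \eqref{MHD} with data $U_0$ exists for all $t\ge0$. There is a profile $\bar U^\infty$ near $\bar U$, with the same end states, such that
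\[
\|U(\cdot+st,t)-\bar U^\infty\|_{L^q}\le CN_0(1+t)^{-\frac12(1-\frac1q)}\qquad(1\le q\le\infty).
\]
\end{cor}
\begin{proof}
Raoofi and Zumbrun \cite{RZ09} prove this conclusion for profiles of any type in smooth symmetric hyperbolic--parabolic systems, under the following hypotheses. The speeds of the hyperbolic block have constant multiplicity and lie strictly on one side of $s$. The eigenvalues of $Df(U^\pm)$ are simple and different from $s$, and no eigenvector is annihilated by the viscosity matrix. The nearby profiles with the same end states form a manifold of dimension $\ell$, and $\mathcal E$ has exactly $\ell$ zeros in $\CH$.

Here the hyperbolic block is the $v$-equation, with speed $0<s$. The other hypotheses, with $\ell=2$, are provided by Lemmas \ref{structure}--\ref{lemA0} and Theorem \ref{main}.
\end{proof}

The perturbations may have nonzero mass and need not be coplanar. Their admissible size shrinks with the dissipation, so the corollary does not conflict with the failure of evolutionarity in the ideal theory.

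Theorem \ref{main} is the combination of the next two statements, which are proved in Sections \ref{Sec3} and \ref{Sec4}.

\begin{thm}\label{model}
There is $\beta_0>0$ such that the orbit $\phi$ given by $(\beta,\phi^0)\in\mathcal P$ is stable whenever $\phi^0_2=0$ or $\beta\le\beta_0$.
\end{thm}

\begin{thm}\label{reduction}
The conclusion of Theorem \ref{main} holds for every compact $\mathcal K\subset\mathcal P$ whose orbits $\phi$ are all stable.
\end{thm}

\section{Invariant cones for the cubic model}\label{Sec3}
Throughout this section $z$ is a solution of \eqref{modelEV}, with $\zeta\in\CH$, that decays exponentially at both ends. We have to show that $z=0$.

We write $g_1\preceq g_2$ near one end of the line if $|g_1|\le g_2\,e^{o(|x|)}$ there. The limiting systems have the exponents $\frac12(a\pm\sqrt{a^2+4\zeta})$, where $a$ is an eigenvalue of $\hat A(r_\pm e_1)$, and $\RE\sqrt{a^2+4\zeta}\ge|a|$. So a decaying mode associated with $a$ is $\preceq e^{-|a||x|}$.

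\subsection{Coplanar profiles}
This case is elementary. If $\phi_2\equiv0$, each component of $z$ solves a scalar equation $\zeta z_i+a_iz_i'=z_i''$, with $a_1=3\phi_1^2-1$ and $a_2=\phi_1^2-1$. In both cases $a_i(-\infty)>0>a_i(+\infty)$. With $n_i=\exp(-\int_0^xa_i)$ we have
\[
(n_iz_i'\bar z_i)'=n_i|z_i'|^2+\zeta n_i|z_i|^2 ,
\]
and $n_iz_i'\bar z_i\to0$ at both ends. Integrating the real part gives $z_i'=0$, hence $z=0$.

\subsection{Non-coplanar profiles}
By symmetry we may assume $\phi_2>0$ on $\RR$. The estimate has to be uniform along the whole family of orbits, including those that linger near the saddle $r_se_1$. We achieve this by choosing variables adapted to the solutions $e_1$ and $\phi$ of \eqref{modelEV} with $\zeta=0$. In what follows $\beta$ is small, and all constants are independent of $\beta$ and of the orbit.

Write $r=r_-=1+\OO(\beta)$ and $q=-r_+=\beta+\OO(\beta^3)$, and set
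\begin{gather*}
\alpha=r^2-1=\beta/r,\qquad\gamma=2r^2-1,\qquad\rho=|\phi|^2,\qquad\Delta=r^2-\rho,\\
k=2\beta(r-\phi_1),\qquad \Gamma=\frac{r\Delta}{r-\phi_1},\qquad Q=|\phi+qe_1|^2 .
\end{gather*}

\begin{lem}\label{geometry}
Along the orbit, $\Delta>0$ and $\rho'\le2\beta q$. Moreover
\begin{gather}
\frac{k'}{k}=\rho-1+\Gamma,\qquad \frac{Q'}{Q}=2(\rho-1)-2q\phi_1+\OO(\beta^2),\label{logder}\\
\tfrac12\max(\beta,\Delta)\le\Gamma\le r(r+\phi_1),\qquad|\phi'|\le C\Gamma,\qquad|\phi'|\le C\sqrt Q .\label{Gamma}
\end{gather}
\end{lem}
\begin{proof}
We have $\rho'=2\rho(\rho-1)-2\beta\phi_1$. At a zero of $\rho'$ this gives $\rho''=-2\beta\phi_1'=2\beta^2\phi_2^2/\rho>0$. Since $\rho$ goes from $r^2$ to $q^2<r^2$, it either decreases throughout, or decreases to a minimum and then increases to $q^2$. Thus $\Delta>0$, and at every point $\rho'\le0$ or $\rho<q^2$. In the second case $\rho'\le2\beta q$.

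For any root $\hat r$ of $\hat r^3-\hat r=\beta$, equation \eqref{cubicprofile} can be written as
\[
\phi'=(\rho-1)(\phi-\hat re_1)+\hat r(\rho-\hat r^2)e_1 .
\]
Taking $\hat r=r$ gives the formula for $k'/k$. Taking $\hat r=-q$ gives $|\phi'|\le C\sqrt Q$ and
\[
Q'/Q=2(\rho-1)-2q(\phi_1+q)+4q^2(\phi_1+q)^2/Q .
\]

The upper bound for $\Gamma$ follows from $\rho\ge\phi_1^2$, and $\Gamma\ge\Delta/2$ follows from $r-\phi_1<2r$. In particular $\Gamma\ge1/4$ where $\rho<q^2$. Where $\rho'\le0$, the identity $\Delta'=2\Delta(\gamma-\Delta)-k$ shows that $k\le2\gamma\Delta$, whence $\Gamma=2\beta r\Delta/k\ge\beta r/\gamma\ge\beta/2$. Finally $|\phi'|\le r|\alpha-\Delta|+\beta\le C\Gamma$.
\end{proof}

Next consider the Riccati equation
\begin{align}\label{Riccati}
\sigma'=1+4\beta\phi_1-\sigma^2=\gamma^2-2k-\sigma^2 .
\end{align}
The interval between the infimum and the supremum of $\sqrt{1+4\beta\phi_1}$ is positively invariant. Hence there is a solution that lies in this interval for all $x\in\RR$. It satisfies $\sigma=1+\OO(\beta)$, $\sigma(-\infty)=\gamma$ and $\sigma(+\infty)=1-2q^2$. Set
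\[
\delta=\frac2{\gamma+\sigma},\qquad\hat\sigma=\gamma-k\delta=\sigma+\frac{\sigma'}{\gamma+\sigma}.
\]
Then \eqref{Riccati} is equivalent to
\begin{align}\label{delta}
\delta'=2-2\gamma\delta+k\delta^2 .
\end{align}

\begin{lem}\label{lag}
One has $|\delta'|\le C\beta|\phi'|$ and $\hat\sigma=1+2\beta\phi_1+\OO(\beta^2)$.
\end{lem}
\begin{proof}
Since $\phi''=\hat A(\phi)\phi'$ and $\hat A\ge-I_2$, we have $|\phi'(\tilde x)|\le e^{x-\tilde x}|\phi'(x)|$ for $\tilde x\le x$. The bounded function $\sigma'$ solves $\sigma''=4\beta\phi_1'-2\sigma\sigma'$, and $\sigma\ge3/4$. Therefore
\[
|\sigma'(x)|\le4\beta\int_{-\infty}^xe^{-\frac32(x-\tilde x)}|\phi'(\tilde x)|\,d\tilde x\le8\beta|\phi'(x)| ,
\]
which gives the first claim. By \eqref{Riccati}, $\sigma=1+2\beta\phi_1-\frac12\sigma'-\frac12(\sigma-1)^2$. Since $\sigma'/(\gamma+\sigma)=\frac12\sigma'+\OO(\beta^2)$, the terms with $\sigma'$ cancel in $\hat\sigma$.
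\end{proof}

As $\phi_2>0$, we may write $z=\chi e_1+\omega\phi$. Equation \eqref{modelEV} becomes
\[
\zeta\chi=\chi''-(\rho-1)\chi'-2\beta\omega',\qquad\zeta\omega=\omega''-(\rho+1)\omega'-2\phi_1\chi' .
\]
In terms of $\chi$ and $Z=\alpha\chi+\beta\omega$ it reads
\[
\zeta\chi=\chi''+(\gamma-\rho)\chi'-2Z',\qquad\zeta Z=Z''-(\gamma+\rho)Z'+k\chi' .
\]
Let $m>0$ solve $m'=(\hat\sigma-\rho)m$, and put $g=\rho+\hat\sigma$, $P=\chi-\delta Z$ and $F=\chi'-\delta Z'$. Using \eqref{delta} we obtain
\begin{align}\label{PFZ}
(mF)'=\zeta mP,\qquad P'=F-\delta'Z,\qquad Z''=gZ'+\zeta Z-kF .
\end{align}
Define the weight $n$ and the Hermitian form $\mathcal J$ by
\[
n=\frac{\beta mQ}{k},\qquad\mathcal J=\RE\big(mF\bar P+nZ'\bar Z\big)-\tfrac12gn|Z|^2 .
\]
The next lemma shows that the cone $\{\mathcal J\ge0\}$ is positively invariant.

\begin{lem}\label{cone}
There is $\beta_0>0$ such that for $\beta\le\beta_0$ one has $\mathcal J'\ge0$, with equality only at points where $Z=F=0$.
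\end{lem}
\begin{proof}
Let $L=-n'/n$. From \eqref{PFZ} and $nk=\beta mQ$ we get
\begin{align*}
\mathcal J'={}&(\RE\zeta)\big(m|P|^2+n|Z|^2\big)+m\big|F-\tfrac12(\delta'+\beta Q)Z\big|^2\\
&+n\big|Z'-\tfrac12LZ\big|^2+\tfrac14n\Phi|Z|^2,
\end{align*}
where
\[
\Phi=L(2g-L)-2g'-\frac{k(\delta'+\beta Q)^2}{\beta Q}.
\]
It suffices to show that $\Phi>0$. By \eqref{logder} and Lemma \ref{lag},
\[
L=\rho-\hat\sigma-\frac{Q'}Q+\frac{k'}k=\Gamma+1-\hat\sigma+2q\phi_1+\OO(\beta^2)=\Gamma+\OO(\beta^2).
\]
By \eqref{Gamma},
\[
2g-L\ge2\phi_1^2+2-(1+\phi_1)-C\beta\ge\tfrac78-C\beta\ge\tfrac34 .
\]
Next, $g'=\rho'-k'\delta-k\delta'\le2\beta q+C\beta|\phi'|$. Finally $|\delta'|+\beta Q\le C\beta\sqrt Q$, so the last term in $\Phi$ is $\OO(k\beta)=\OO(\beta^2)$. Since $\beta+|\phi'|\le C\Gamma$, we conclude that $\Phi\ge(\frac34-C\beta)\Gamma>0$.
\end{proof}

\begin{lem}\label{ends}
$\mathcal J\to0$ as $x\to\pm\infty$.
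\end{lem}
\begin{proof}
Note that $\phi_2'=(\rho-1)\phi_2$, $\omega=z_2/\phi_2$ and $\chi=z_1-\phi_1\omega$.

Near $-\infty$, both $\phi_2$ and $m$ are of the form $e^{\alpha x+o(|x|)}$, and $z,z'\preceq\phi_2$. Hence $\chi,\omega$ and their derivatives are $\preceq1$, and $mF\bar P\preceq m$. Furthermore
\[
Z=\alpha z_1+\alpha(r-\phi_1)\omega,\qquad\phi_2^2<2r(r-\phi_1),\qquad|\phi_1'|\le C(r-\phi_1),
\]
where the inequalities come from $\Delta>0$ and \eqref{logder}. So $Z,Z'\preceq(r-\phi_1)^{1/2}$. As $n=mQ/(2(r-\phi_1))$, we get $\mathcal J\preceq m\to0$.

Near $+\infty$, let $a=1-3q^2$. Then $m=e^{ax+o(x)}$, while $z,z',\phi',\phi'',\sqrt Q\preceq e^{-ax}$. In particular $n\preceq e^{-ax}$. The second component of \eqref{modelEV} is
\[
z_2''-(\rho-1+2\phi_2^2)z_2'-\zeta z_2=2\phi_1\phi_2z_1' .
\]
Its limiting exponents have real parts $\le q^2-1$ and $\ge0$, respectively, and $\phi_2=e^{(q^2-1)x+o(x)}$. Therefore $z_2,z_2'\preceq\phi_2$. Again $\chi,\omega$ and their derivatives are $\preceq1$, and the terms of $\mathcal J$ containing $n$ tend to zero.

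For the remaining term set $H=Z-\Delta\chi=(\rho-1)z_1-\phi_1'\omega$. Then $H,H'\preceq e^{-ax}$, and
\[
P=(1-\delta\Delta)\chi-\delta H,\qquad F=(1-\delta\Delta)\chi'-\delta(H'+\Delta'\chi).
\]
At $+\infty$ we have $\delta\Delta=2(r^2-q^2)/(\gamma+1-2q^2)=1$, and $\delta',\Delta'=\OO(|\phi'|)$. Thus $1-\delta\Delta\preceq e^{-ax}$, so $P,F\preceq e^{-ax}$ and $mF\bar P\to0$.
\end{proof}

Lemmas \ref{cone} and \ref{ends} give $Z\equiv F\equiv0$. Then $\chi$ and $\omega$ are constant and $z=\omega(\phi-re_1)$, which decays at $+\infty$ only if $\omega=0$. This completes the proof of Theorem \ref{model}.

\section{Spectral stability: Proof of the reduction theorem}\label{Sec4}
We apply Lemma \ref{lemprofile} on a compact neighbourhood of $\mathcal K$, and all constants are uniform on that neighbourhood. With a large constant $\ell_0$ and a small constant $\ell_1$ we distinguish three parts of $\CH$:
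\begin{itemize}
\item[] \textbf{Inner regime:} $|\lambda|\le\ell_0\eps^4$;
\item[] \textbf{Outer regime:} $\ell_0\eps^4\le|\lambda|\le\ell_1$;
\item[] \textbf{Outmost regime:} $|\lambda|\ge\ell_1$.
\end{itemize}
One block-diagonalization serves for the first two. We call $(U_*,s_*,0)$ the base point and write $\mathcal W=\CC^7\times\{0\}$. For a matrix $M$, $\RE M$ denotes its Hermitian part.

\begin{lem}\label{block}
Near the base point there is an invertible matrix $T(U,s,\lambda)$, smooth in $(U,s)$ and holomorphic in $\lambda$, such that
\[
T^{-1}\bA T=\diag(\bA_+,\bA_-,\bA_c,\bA_u,\bA_s)
\]
and the following hold.
\begin{itemize}
\item[(i)] For $\lambda=0$ the first seven columns of $T$ are $(R_+,0)$, $(R_-,0)$, $(R_0,0)$.
\item[(ii)] There are smooth positive definite matrices $H_\pm$ such that, for $\lambda\in\CH$, $\RE(H_+\bA_+)\le0\le\RE(H_-\bA_-)$.
\item[(iii)] $\RE\bA_s<0<\RE\bA_u$.
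\item[(iv)] With smooth $2\times2$ matrices $L_1,\dots,L_5$ and $B_0$,
\[
\bA_c=\begin{pmatrix}\lambda L_1&L_2\\ \lambda L_3&L_4\end{pmatrix},\qquad L_4=\big(B_0^{-1}A_0L_2\big)\big|_{\lambda=0}+\lambda L_5 .
\]
At the base point, $L_2=I_2$, $L_3=d^{-1}I_2$ and $B_0=dI_2$.
\end{itemize}
\end{lem}
\begin{proof}
The spectrum of $\bA$ does not separate the first three blocks at the base point. We therefore use in addition the matrix
\[
\bB=\diag(I_7,\lambda I_6)\,\bM=\begin{pmatrix}-A&B\\ \lambda\Pi&0\end{pmatrix},\qquad\text{for which}\qquad\bA\bB=\bB\bA=\lambda I_{13}.
\]
For $\lambda=0$, $\bA$ vanishes on $\mathcal W$, while $\bB$ has its range in $\mathcal W$ and equals $-A$ there. At the base point, the map $M$ induced by $\bA$ on $\CC^{13}/\mathcal W=\CC^6$ is the linearized profile equation from the proof of Lemma \ref{lemprofile}. Its kernel is spanned by the columns of $Y_0=\Pi R_0|_{U_*}$. Let $Y_u,Y_s$ be eigenbases of its unstable and stable subspaces.

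Let $P_\pm$ be the Riesz projections of $\bB$ for the eigenvalues near those of $-A$ on $\operatorname{ran}R_\pm$. Let $P_u,P_s$ be the Riesz projections of $\bA$ for the eigenvalues near the positive and the negative eigenvalues of $M$. These four projections commute with each other and with $\bA$ and $\bB$. At the base point $P_uP_\pm=P_sP_\pm=0$, because $P_\pm$ map into $\mathcal W\subset\ker\bA$. These products are projections, so their rank is locally constant and they vanish nearby. Hence $P_c=I-P_+-P_--P_u-P_s$ is a projection of rank four. Set
\[
T=\big(P_+(R_+,0),\ P_-(R_-,0),\ P_c(R_0,0),\ P_c(0,Y_0),\ P_u(0,Y_u),\ P_s(0,Y_s)\big).
\]
Then (i) holds. At the base point the last six columns are congruent to $(0,Y_0)$, $(0,Y_u)$, $(0,Y_s)$ modulo $\mathcal W$. So $T$ is invertible and block-diagonalizes both $\bA$ and $\bB$. Statement (iii) holds at the base point, and hence nearby.

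For (ii), let $\pm H_\pm$ be the matrix of the form $\mathcal F$ on the columns $P_\pm(R_\pm,0)$. At the base point $H_\pm=\pm R_\pm^tSAR_\pm>0$. The inequalities are those of Lemma \ref{splitting}.

For (iv), the first block column of $\bA_c$ vanishes at $\lambda=0$, which gives the stated form. For $\lambda=0$ the corresponding block of $T^{-1}\bB T$ is
\[
\bB_c=\begin{pmatrix}-A_0&B_0\\0&0\end{pmatrix},
\]
and this defines $B_0$. The first row of $\bB_c\bA_c=\lambda I_4$ yields, for $\lambda=0$,
\[
-A_0L_1+B_0L_3=I_2,\qquad-A_0L_2+B_0L_4=0 .
\]
At the base point $A_0=0$ and $\bA(0,Y_0)=(R_0,0)$, so $L_2=I_2$. There also $\bB P_c(0,Y_0)=P_c(BY_0,0)$, and $P_c$ acts on $\mathcal W$ as the $S$-orthogonal projection onto $\ker A$. The columns of $R_0$ are the variations $\delta b=e_i$, $\delta w=-\sqrt{v_*}\,e_i$. By Lemma \ref{structure}(i),
\[
B_0=(R_0^tSR_0)^{-1}Y_0^t\Lambda Y_0=\frac{\theta_*}{2v_*}\cdot\frac{\mu_*v_*+\eta_*}{v_*\theta_*}\,I_2=dI_2 .
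\]
The remaining claims follow.
\end{proof}

Let $\lambda\in\CH$ with $|\lambda|\le\ell_1$, and let $\xi$ solve \eqref{EV} with $\xi(0)\in\EH^-(\lambda)\cap\EH^+(\lambda)$. For a real number $\tau\neq0$ with $|\lambda|\le|\tau|\le1$ set
\[
\Xi=(\Xi_+,\Xi_-,\Xi_c,\Xi_u,\Xi_s)=\diag(I_7,\tau^{-1}I_6)\,T(\bar U,s,\lambda)^{-1}\xi .
\]
By \eqref{BC} and Lemma \ref{block}(i), $\Xi$ is bounded. All its components tend to zero exponentially at both ends, except possibly $\Xi_+$ at $+\infty$ and $\Xi_-$ at $-\infty$ when $\lambda=0$.

\begin{lem}\label{noncritical}
One has $|\Xi_+|+|\Xi_-|+|\Xi_u|+|\Xi_s|\le C\sqrt\eps\,\sup|\Xi|$, and
\begin{align}\label{critical}
\Xi_c'=\begin{pmatrix}\lambda L_1&\tau L_2\\ \lambda\tau^{-1}L_3&L_4\end{pmatrix}\Xi_c+f_c,\qquad|f_c|\le C\eps|\varrho|e^{-\vartheta|X|}\sup|\Xi| .
\end{align}
\end{lem}
\begin{proof}
The vector $T^{-1}\xi$ solves the block-diagonal system with the additional coefficient
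\[
T^{-1}\Big(\big[(\bM+\diag(\mathcal C,0))^{-1}-\bM^{-1}\big]\bI_\lambda T-T'\Big).
\]
This matrix is holomorphic in $\lambda$, is $\OO(|\bar U'|)$, and leaves $\mathcal W$ invariant when $\lambda=0$. Its lower left $6\times7$ block is therefore $\OO(|\lambda||\bar U'|)$. After scaling with $\tau$ it is still $\OO(|\bar U'|)$, and \eqref{decay} gives \eqref{critical}.

By Lemma \ref{block}(ii) and (iii), and since $H_\pm'=\OO(|\bar U'|)$,
\[
(\Xi_+^*H_+\Xi_++|\Xi_s|^2)'\le C|\bar U'||\Xi|^2,\qquad(\Xi_-^*H_-\Xi_-+|\Xi_u|^2)'\ge-C|\bar U'||\Xi|^2 .
\]
Integrate the first inequality from $-\infty$ and the second from $+\infty$, and use $\int|\bar U'|\,dx\le C\eps$.
\end{proof}

\subsection{Inner regime}
\begin{prop}\label{inner}
For every $\ell_0>0$ there are $\eps_0>0$ and a neighbourhood $\mathcal N$ of $\mathcal K$ such that the Evans bundles are transversal for $0<\eps\le\eps_0$, $(\beta,\phi^0)\in\mathcal N$ and $\lambda\in\CH$ with $|\lambda|\le\ell_0\eps^4$.
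\end{prop}
\begin{proof}
Write $\lambda=d\varrho^2\zeta$, so that $\zeta$ ranges in a half disc $\mathcal D\subset\CH$ independent of $\eps$. Enlarging $\ell_0$, we may assume $1\in\mathcal D$. Suppose the claim fails. Then there are nontrivial solutions $\xi$ along a sequence on which $\eps\to0$, $(\beta,\phi^0)$ converges to a point of $\mathcal K$ with orbit $\phi$, and $\zeta$ converges to some $\zeta_0\in\mathcal D$.

Take $\tau=\varrho$ and normalize $\sup|\Xi|=1$. By Lemma \ref{noncritical}, $\sup|\Xi_c|\to1$. In the variable $X$, equation \eqref{critical} reads
\[
\frac{d\Xi_c}{dX}=\mathcal A(X)\Xi_c+\OO(\eps e^{-\vartheta|X|}).
\]
By Lemmas \ref{lemprofile}, \ref{lemA0} and \ref{block}(iv), we have $|d\mathcal A/dX|\le Ce^{-\vartheta|X|}$ and
\begin{align}\label{limit}
\mathcal A(X)\longrightarrow\begin{pmatrix}0&I_2\\ \zeta_0I_2&\hat A(\phi(X))\end{pmatrix}\qquad\text{uniformly on }\RR .
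\end{align}

We claim that $\Xi_c$ decays uniformly along the sequence. Let $\mathcal A^+=\mathcal A(+\infty)$, and let $a=1-3r_+^2>0$ belong to the limiting orbit. For every $\zeta\in\mathcal D$ the limit of $\mathcal A^+$ has two eigenvalues with real part $\le-a$ and two with real part $\ge0$. Far enough along the sequence, the line $\RE=-a/2$ therefore splits the spectrum of $\mathcal A^+$ into two pairs, with uniformly bounded projections. Let $P^>$ be the projection for the right pair.

This pair lies in $\CH$. Indeed, for $\zeta=1$ its real parts are positive. By Lemma \ref{splitting} it cannot meet the imaginary axis as $\zeta$ varies in the connected set $\mathcal D\setminus\{0\}$, and $\zeta=0$ follows by continuity. Putting the corresponding $2\times2$ block in triangular form, we obtain for $X\ge0$
\[
|e^{-\mathcal A^+X}P^>|\le C(1+X),\qquad|e^{\mathcal A^+X}(I-P^>)|\le Ce^{-aX/2}.
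\]
On $X\ge0$ we have $d\Xi_c/dX=\mathcal A^+\Xi_c+\tilde f$ with $|\tilde f|\le Ce^{-\vartheta X}$. Each individual $\Xi_c$ decays exponentially, so
\begin{align*}
\Xi_c(X)={}&e^{\mathcal A^+X}(I-P^>)\Xi_c(0)+\int_0^Xe^{\mathcal A^+(X-\tilde X)}(I-P^>)\tilde f\,d\tilde X\\
&-\int_X^\infty e^{\mathcal A^+(X-\tilde X)}P^>\tilde f\,d\tilde X .
\end{align*}
Hence $|\Xi_c|\le Ce^{-\vartheta_1|X|}$ for $X\ge0$, with constants $C,\vartheta_1>0$ that are uniform along the sequence. The same argument applies on $X\le0$, since $\hat A(r_-e_1)>0$.

By the Arzel\`a--Ascoli theorem a subsequence of $\Xi_c$ converges uniformly on $\RR$. The limit is nonzero, decays exponentially, and solves the system with the coefficient matrix in \eqref{limit}. It is therefore of the form $(z,z')$ with $z$ solving \eqref{modelEV} for $\zeta=\zeta_0$. This contradicts the stability of $\phi$.
\end{proof}

\subsection{Outer regime}
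\begin{prop}\label{outer}
There are $\ell_0,\ell_1,\eps_0>0$ such that the Evans bundles are transversal for $0<\eps\le\eps_0$ and $\lambda\in\CH$ with $\ell_0\eps^4\le|\lambda|\le\ell_1$.
\end{prop}
\begin{proof}
Take $\tau=|\lambda|^{1/2}$ and $\tilde\lambda=\lambda/|\lambda|$. By Lemmas \ref{lemA0} and \ref{block}(iv), $L_4=\OO(\eps^2+|\lambda|)$. The matrix in \eqref{critical} therefore equals
\[
\tau\begin{pmatrix}0&I_2\\ \tilde\lambda d^{-1}I_2&0\end{pmatrix}+\tau\,\OO\big(\eps+\ell_0^{-1/2}+\ell_1^{1/2}\big).
\]
The first term is constant. Its eigenvalues $\pm\tau(\tilde\lambda/d)^{1/2}$ have real parts of modulus at least $\tau/\sqrt{2d}$, and its spectral projections are uniformly bounded. Its Green's function is thus bounded by $Ce^{-\tau|x|/\sqrt{2d}}$. Convolving with it gives
\[
\sup|\Xi_c|\le C\big(\eps+\ell_0^{-1/2}+\ell_1^{1/2}\big)\sup|\Xi_c|+C\eps\sup|\Xi| .
\]
Choose $\ell_0$ large and $\ell_1,\eps_0$ small. Together with Lemma \ref{noncritical} this yields $\sup|\Xi|\le\frac12\sup|\Xi|$, so $\xi=0$.
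\end{proof}

\subsection{Outmost regime}
Here we use energy estimates of the kind familiar for hyperbolic--parabolic systems \cite{HZ02,MZ03}.

\begin{prop}\label{outmost}
For small $\eps$, if $\lambda\in\CH\setminus\{0\}$ and $\EH^-(\lambda)\cap\EH^+(\lambda)\ne\{0\}$, then $|\lambda|\le C\sqrt\eps$.
\end{prop}
\begin{proof}
Let $\xi=(W,y)\neq0$ be an exponentially decaying solution of \eqref{EV}. Set $V=G^{-1}W'=(\hat v,y)$, where $\hat v=W_1'$ and $y_1=W_2'$. Differentiate $\lambda W+(A-\mathcal C)W'=By'$ and multiply by $G^tS$. By Lemma \ref{structure}(i), and since $\operatorname{ran}\mathcal C\subset\operatorname{ran}B$,
\begin{align}\label{sym}
\lambda\Sigma V+\tilde AV'=\big(0,(\Lambda y'+\mathcal C_1V)'\big)+\mathcal C_2V+\mathcal C_3y' .
\end{align}
Here $\tilde A=G^tSAG$ is symmetric, and $\tilde A'$ and the $\mathcal C_i$ are $\OO(\eps)$. Let $\|\cdot\|$ be the $L^2$ norm. Pairing \eqref{sym} with $V$ and taking real parts gives
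\begin{align}\label{en1}
\|y'\|^2\le C\eps\|V\|^2 .
\end{align}

The first two rows of the undifferentiated system are
\[
\lambda W_1=s\hat v+y_1,\qquad p_v\hat v=-\lambda W_2+\OO(|y|+|y'|+\eps|\hat v|).
\]
We pair the second with $\hat v$. Integration by parts and the first row give
\[
|\lambda\langle W_2,\hat v\rangle|=|\lambda|\,|\langle y_1,W_1\rangle|\le C\|y\|\,\|V\| .
\]
Since $p_v<0$, it follows that $\|\hat v\|\le C(\|y\|+\|y'\|)$. With \eqref{en1} we obtain $\|V\|\le C\|y\|$ and $\|y'\|\le C\sqrt\eps\,\|y\|$. In particular $y\ne0$.

Finally pair the last six rows of \eqref{sym} with $y$, and integrate by parts in the term $\tilde AV'$ and in the divergence term. As $\Sigma$ is diagonal and positive,
\[
|\lambda|\,\|y\|^2\le C(\|y'\|+\eps\|y\|)(\|V\|+\|y'\|)\le C\sqrt\eps\,\|y\|^2 .\qedhere
\]
\end{proof}

Fix $\ell_0$ and $\ell_1$ as in Proposition \ref{outer}, apply Proposition \ref{inner} with this $\ell_0$, and decrease $\eps_0$ until $C\sqrt{\eps_0}<\ell_1$ in Proposition \ref{outmost}. Then the Evans bundles are transversal on all of $\CH$. This proves Theorem \ref{reduction}, and with it Theorem \ref{main}.

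\begin{rem}
For $\beta>\beta_0$ we have not proved stability of the profiles far from the coplanar one. By Theorem \ref{reduction} it would suffice to prove it for the problem \eqref{modelEV}, in which no material parameter appears.

The value $\zeta=0$ is harmless for every orbit. For a real decaying solution $z$ with $\zeta=0$, the function $\psi=z'$ satisfies $\psi'=\hat A(\phi)\psi$ and $\int\psi=0$, and
\[
\det(\phi,\psi)'=2\det(\phi',\psi)+\beta\psi_2 .
\]
The Wronskian $\det(\phi',\psi)$ has a fixed sign, so integration shows that it vanishes. Then $\psi$ is a constant multiple of $\phi'$, and $\int\psi=0$ forces $\psi=0$.

Shocks of type $2\to3$ or $1\to4$, the case $s_*=c_*$, and perturbations that depend on the transverse space variables are not covered by our results.
\end{rem}

\end{document}
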